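\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[vmargin=1in, hmargin=1.25in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SK}{SK}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\ord}{ord}
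\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lk}{lk}
\newcommand\RH{\widetilde{\HH}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\cO{\mathcal{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\cW{\mathcal{W}}
\newcommand\Tits{\mathcal{T}}
\newcommand\fD{\mathfrak{D}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\fs{\mathfrak{s}}
\newcommand\eps{\varepsilon}
\newcommand{\p}[1]{\medskip\noindent{\bf #1.}}

\title{The integral coinvariants of the dualizing module of $\GL_n(\cO)$ at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Putman and Studenmund identified the virtual dualizing module of $\GL_n(\cO)$ for a number ring $\cO$,
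and proved a vanishing theorem for its rational coinvariants when $n$ is small compared with $\cO$.
Assuming that $\cO^\times$ is infinite, we compute these coinvariants over $\Z$ for all $n$.
If $\cO$ also has a real embedding, we do the same for all principal congruence subgroups: the Lee--Szczarba
map is an isomorphism over $\Z$ for every level $I$ and every class number. This determines the top-dimensional
cohomology of all finite-index subgroups, with twisted and torsion coefficients allowed. For totally
imaginary $\cO$ the kernel of the map is annihilated by $|\SK_1(\cO,I)|$, and this bound is attained.
We also find an explicit finite generating set for the dualizing module.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\cO$ is the ring of integers in a number field $K$ with class number $h$, with $r$ real and
$2s$ complex embeddings, and with $m$ roots of unity. Let $n \geq 2$. Write $\vcd$ for the virtual cohomological
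dimension of $\GL_n(\cO)$ and $\fD$ for its virtual dualizing module. A group in a subscript denotes coinvariants.

\begin{maintheorem}[Full level]
\label{main:full}
Assume that $K$ is not imaginary quadratic, and set $N=(h-1)^{n-1}$. Then
\[\fD_{\GL_n(\cO)} \cong \begin{cases}
(\Z/2)^N & \text{if $n$ is even and $\cO$ has a unit of norm $-1$},\\
\Z^N & \text{otherwise}.
\end{cases}\]
Let $A$ be a commutative ring in which the orders of the finite subgroups of $\GL_n(\cO)$ are invertible.
Then $\HH^{\vcd}(\GL_n(\cO);A)$ is $0$ in the first case and $A^N$ in the second.
\end{maintheorem}

This comes from a theorem about all levels. For a nonzero ideal $I$, possibly $I=\cO$, let $\Gamma_n(I)$ be the kernel of
$\SL_n(\cO) \to \SL_n(\cO/I)$. Let $\Tits_n(K)$ be the Tits building, whose simplices are the flags of proper nonzero
subspaces of $K^n$, and let $\St_n(K)=\RH_{n-2}(\Tits_n(K);\Z)$ be the Steinberg module. The quotient
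$X_n(I)=\Tits_n(K)/\Gamma_n(I)$ is a finite complex with one cell for each orbit of flags. The quotient map induces
the {\em Lee--Szczarba map}
\[\lambda_I\colon \St_n(K)_{\Gamma_n(I)} \longrightarrow \RH_{n-2}(X_n(I);\Z).\]

\begin{maintheorem}[Arbitrary level]
\label{main:level}
Assume that $\cO^\times$ is infinite, and let $I$ be a nonzero ideal. Then $\lambda_I$ is surjective, and its kernel
is annihilated by $|\SK_1(\cO,I)|$, which divides $m$. In particular, $\lambda_I$ is an isomorphism if $K$ has a real
embedding, or if $I$ is not divisible by the square of any prime ideal dividing $m$.
\end{maintheorem}

\begin{remark}
Putman--Studenmund \cite[Theorem A]{PS} proved that $\HH^{\vcd}(\GL_n(\cO);\Q)=0$ in the first case of
Theorem \ref{main:full} under the extra hypothesis $r+s \geq n$, and asked whether it is needed. In the second case they
showed, using work of Church--Farb--Putman \cite{CFP}, that the dimension is at least $N$ \cite[Theorem B]{PS}.
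An imaginary quadratic field has no unit of norm $-1$, so Theorem \ref{main:full} removes the extra hypothesis
in all cases. Our main concern is what rational coefficients cannot see. Theorem \ref{main:level} controls the
torsion at every prime, including those dividing the level or the class number.
\end{remark}

\p{Duality}
Let $\chi\colon \GL_n(\cO) \to \{\pm 1\}$ be the norm of the determinant, and let $\Z_\chi$ be the corresponding
module. Building on Borel--Serre \cite{BorelSerre}, Putman--Studenmund \cite[Theorem C]{PS} proved that
$\fD \cong \St_n(K) \otimes \Z_\chi^{\otimes(n-1)}$. If $G$ has finite index in $\GL_n(\cO)$ and
the orders of its finite subgroups are invertible in $A$, then
\begin{equation}
\label{eqn:duality}
\HH^{\vcd}(G;M) \cong (M \otimes \fD)_G
\end{equation}
for all $A[G]$-modules $M$. For finite-index subgroups of $\SL_n(\cO)$, the same holds with $\St_n(K)$ in place
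of $\fD$ and $\nu=\vcd-(r+s-1)$ in place of $\vcd$. Theorem \ref{main:level} lets us replace the Steinberg
module, which has infinite rank, by the homology of a finite complex.

\begin{maincorollary}[Twisted and integral coefficients]
\label{main:twisted}
Assume that $K \neq \Q$ has a real embedding.
\begin{enumerate}
\item[(i)] Let $G$, $A$, and $M$ be as above, with $G$ acting on $M$ through a finite quotient. Some $\Gamma_n(I)$
lies in $G$ and acts trivially on $M$, and for every such $I$ we have
\[\HH^{\vcd}(G;M) \cong \big(M \otimes \RH_{n-2}(X_n(I)) \otimes \Z_\chi^{\otimes(n-1)}\big)_G.\]
\item[(ii)] If $\Gamma_n(I)$ is torsion-free, then $\HH^\nu(\Gamma_n(I);\Z)$ is free abelian of rank
\begin{equation}
\label{eqn:rank}
\sum_{t=1}^n\ \sum_{\substack{n_1+\cdots+n_t=n\\ n_i \geq 1}} (-1)^{n-t}\, h_I^{t-1}\, f_I(n_1,\ldots,n_t).
\end{equation}
Here $h_I$ is $h$ times the index of the image of $\cO^\times$ in $(\cO/I)^\times$, and $f_I(n_1,\ldots,n_t)$ is the
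index in $\GL_n(\cO/I)$ of the block upper triangular subgroup with blocks of sizes $n_1,\ldots,n_t$.
\end{enumerate}
\end{maincorollary}

\p{Earlier work}
The group $\St_n(K)_{\SL_n(\cO)}$ vanishes if $\cO$ is Euclidean, by Lee--Szczarba \cite[Theorem 4.1]{LS}. Its rational
vanishing for PIDs with a real embedding is proved in \cite{CFP}. For $\cO=\Z$ and a prime $p$, Lee--Szczarba
asked whether $\lambda_{(p)}$ is an isomorphism. Miller--Patzt--Putman \cite[Theorem A]{MPP} proved that it is always
surjective, but is not injective for $p>5$.

The closest result to Theorem \ref{main:level} is due to Pal \cite{Pal}. For a Euclidean number ring and a prime level $\fp$,
she proved that $\lambda_\fp$ is surjective, and that it is bijective if the image of $\cO^\times$ has index at most $2$ in $(\cO/\fp)^\times$.
With complex coefficients, Scalamandre \cite{ScalamandreHigh} proved that the Steinberg representation
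of $\SL_n(\cO/\fp)$ occurs exactly once in $\HH^\nu(\Gamma_n(\fp))$, apart from some cases with $n \leq 3$ and $\cO^\times$ finite.

\p{Generators}
The arguments in \cite{CFP,MPP,Pal} that bound coinvariants from above rely on $\St_n(K)$ being generated by the apartments of bases of $\cO^n$.
That holds for Euclidean rings \cite{AshRudolph} and for PIDs with a real embedding, but it fails whenever $h>1$ \cite{CFP}.
Putman--Studenmund point out the difficulty of finding a substitute. Ours consists of the {\em chain apartments}
\[C(x_1,\ldots,x_n)=[x_1,\ x_1+x_2,\ \ldots,\ x_1+\cdots+x_n],\]
where the $x_i$ lie in the summands of a decomposition of $\cO^n$ into rank-$1$ modules but need not generate them.

\begin{maintheorem}[Generators]
\label{main:generators}
Assume that $\cO^\times$ is infinite. Choose one decomposition $\cO^n=L_1 \oplus \cdots \oplus L_n$ into rank-$1$ modules
from each of the $h^{n-1}$ orbits of $\SL_n(\cO)$. For each, choose nonzero $x_i \in L_i$ such that the ideals $\fa_i$ defined by
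$\cO x_i=\fa_iL_i$ are pairwise coprime and prime to $m$. Then the classes
$C(x_{\pi(1)},\ldots,x_{\pi(n)})$ with $\pi \in S_n$ generate $\St_n(K)$ as a $\Z[\SL_n(\cO)]$-module.
\end{maintheorem}

\p{The method}
The proof of Theorem \ref{main:level} has two halves. The first works for every number ring. A pair of flags in one
$\Gamma_n(I)$-orbit is a single flag over the ring $\cO \times_{\cO/I} \cO$, so generators for a Steinberg module
over this ring give generators for $\ker(\lambda_I)$. In this way we show that the kernel is generated by differences
$C(x)-C(x')$ with $x \equiv x'$ modulo $I$. In the second half we change $x$ to $x'$ one entry at a time. A shuffle relation
moves that entry to the front, where changing it is a question about $\SL_2$. A theorem of Vaserstein and Liehl
answers this question. No automorphic forms are used.

Several ingredients come from elsewhere. The doubled ring is a standard device in relative $K$-theory \cite[\S 4]{Milnor}.
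We pass from a complex of partial bases to a building as in \cite{CFP,ScalamandreST}, and \cite{CFP} also takes
the Vaserstein--Liehl theorem as its input in rank $2$. Partial sums of a basis and their shuffle relations appear in
Goncharov's modular complexes \cite{Goncharov} and in work of Charlton--Radchenko--Rudenko \cite{CRR}.

\p{Sharpness of the hypotheses}
The group $\SK_1(\cO,I)$ cannot be removed from Theorem \ref{main:level}.

\begin{maintheorem}[Torsion]
\label{main:torsion}
Assume that $K$ is totally imaginary. There is a nonzero ideal $I_1$ such that $\ker(\lambda_I)$ surjects onto $\Z/m$
for all nonzero $I \subset I_1$ and all $n \geq 2$.
\end{maintheorem}

If $\cO^\times$ is infinite, the torsion subgroup of $\St_n(K)_{\Gamma_n(I)}$ thus has exponent exactly $m$ for these $I$.
Combining Theorems \ref{main:level} and \ref{main:torsion} with \cite{MPP} gives the following for each $n \geq 2$:
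\begin{center}
{\em $\lambda_I$ is an isomorphism for all $I$ if and only if $K$ has a real embedding and $K \neq \Q$.}
\end{center}
We do not determine the isomorphism type of the kernel when $\SK_1(\cO,I) \neq 0$. When $\cO^\times$ is finite,
we prove that $\lambda_I$ is surjective and give generators for its kernel, but we do not compute it.

\p{Outline}
In \S \ref{section:reductioni} we reduce Theorems \ref{main:full}, \ref{main:level}, and \ref{main:generators} and
Corollary \ref{main:twisted} to two propositions about chain apartments. The first is proved in
\S\S \ref{section:reductionii}--\ref{section:subdivide} and the second in \S \ref{section:compare}.
Theorem \ref{main:torsion} is proved in \S \ref{section:torsion}.

\section{Reduction I: chain apartments}
\label{section:reductioni}

\subsection{Background and notation}

\p{Projective modules}
All projective modules and direct summands are finitely generated and of constant rank. Over a commutative
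Noetherian ring $R$ of dimension $1$, a projective module $Q$ of rank $d \geq 1$ is isomorphic to $R^{d-1} \oplus \det Q$,
by Serre's splitting theorem \cite{SerreProjective}. The {\em content} of $w \in Q$ is the ideal
$c(w)=\{f(w) \mid f \in \Hom(Q,R)\}$. It commutes with base change, and $w \in \fa Q$ if and only if $c(w) \subset \fa$.
We call $w$ {\em unimodular} if $c(w)=R$. For a summand $W$, write $c_W(w)$ for the content of the image of $w$ in $Q/W$.

For a projective $\cO$-module $P$, put $P_K=P \otimes K$ and let $\SL(P,I)$ be the kernel of $\SL(P) \to \SL(P/IP)$.
This map is onto, since $P$ is a sum of rank-$1$ modules and the target is generated by elementary matrices.
Intersecting with $P$ identifies subspaces of $P_K$ with summands of $P$.

\p{Apartments}
A $K$-vector space $V$ of dimension $d \geq 1$ has a Steinberg module $\St(V)$, which is $\Z$ if $d=1$.
A basis gives the {\em apartment class}
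\begin{equation}
\label{eqn:apartment}
[v_1,\ldots,v_d]=\sum_{\pi \in S_d} \sgn(\pi)\,\big(\langle v_{\pi(1)}\rangle \subset \cdots \subset
\langle v_{\pi(1)},\ldots,v_{\pi(d-1)}\rangle\big) \in \St(V).
\end{equation}
This is alternating and depends only on the lines $\langle v_i \rangle$. We set it equal to $0$ for linearly dependent vectors.
For $d=2$ it is $\langle v_1\rangle-\langle v_2\rangle$. Nonzero vectors $v_0,\ldots,v_d$ satisfy
\begin{equation}
\label{eqn:relation}
\sum_{i=0}^d (-1)^i[v_0,\ldots,\widehat{v_i},\ldots,v_d]=0;
\end{equation}
see \cite{LS,AshRudolph}. Concatenating apartments gives a well-defined associative product
$\St(V) \otimes \St(V') \to \St(V \oplus V')$, equivariant for $\GL(V) \times \GL(V')$; see \cite{MNP}.

\p{The group $\SK_1$}
Put $\eps(I)=|\SK_1(\cO,I)|$. Bass--Milnor--Serre \cite{BMS} proved that $\eps(I)=1$ if $K$ has a real embedding.
Otherwise $\SK_1(\cO,I)$ is cyclic of order $\prod_{p \mid m}p^{j_p}$, where $j_p$ is the integer in $[0,\ord_p(m)]$ nearest to
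\[\min_{\fp \mid p}\left\lfloor \frac{\ord_\fp(I)}{\ord_\fp(p)}-\frac{1}{p-1}\right\rfloor.\]
Thus $\eps(I)$ divides $m$, and $\eps(I\fa)=\eps(I)$ if $\fa$ is prime to $m$. Also $\eps(I)=1$ if $\ord_\fp(I) \leq 1$ for all $\fp \mid m$.

\subsection{The reduction}

\begin{definition}
A {\em line decomposition} of a projective $\cO$-module is an expression $P=L_1 \oplus \cdots \oplus L_d$ with each $L_i$ of rank $1$.
A {\em marking} of it is a tuple $x=(x_1,\ldots,x_d)$ with $0 \neq x_i \in L_i$, so that $L_i=c(x_i)^{-1}x_i$. For a nonzero ideal $\fs$,
the marking is {\em $\fs$-good} if $\fs,c(x_1),\ldots,c(x_d)$ are pairwise coprime. Markings $x$ and $x'$ of the same
decomposition are {\em congruent modulo $I$} if $x_i-x_i' \in IL_i$ for all $i$.
\end{definition}

\begin{proposition}
\label{prop:kernel}
Let $\cO$ be any number ring and let $\fs \subset I$ be nonzero ideals.
\begin{enumerate}
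\item[(i)] The abelian group $\St_n(K)$ is generated by the $C(x)$, where $x$ runs over the $\fs$-good markings of line decompositions of $\cO^n$.
\item[(ii)] The map $\lambda_I$ is surjective, and $\RH_q(X_n(I))=0$ for $q \neq n-2$.
\item[(iii)] The kernel of $\lambda_I$ is generated by the images of the $C(x)-C(x')$, where $x$ and $x'$ are $\fs$-good markings
of a line decomposition of $\cO^n$ that are congruent modulo $I$.
\end{enumerate}
\end{proposition}

Let $M(x)$ be the $\Z[\SL_n(\cO)]$-submodule of $\St_n(K)$ generated by the chain apartments of the $n!$ reorderings of $x$.

\begin{proposition}
\label{prop:compare}
Assume that $\cO^\times$ is infinite. Let $x$ and $x'$ be markings of one line decomposition of $\cO^n$.
\begin{enumerate}
\item[(i)] If they are $mI$-good and congruent modulo $I$, then $\eps(I)(C(x)-C(x'))$ vanishes in $\St_n(K)_{\Gamma_n(I)}$.
\item[(ii)] If they are $m\cO$-good, then $M(x)=M(x')$.
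\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{main:level} and \ref{main:generators}, assuming Propositions \ref{prop:kernel} and \ref{prop:compare}]
Theorem \ref{main:level} follows from Proposition \ref{prop:kernel}(ii),(iii) with $\fs=mI$ and Proposition \ref{prop:compare}(i).
For Theorem \ref{main:generators}, Proposition \ref{prop:kernel}(i) shows that $\St_n(K)$ is the sum of the $M(x)$ over all $m\cO$-good $x$.
By Proposition \ref{prop:compare}(ii), $M(x)$ depends only on the orbit of the underlying line decomposition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main:twisted} and Theorem \ref{main:full}, assuming the same propositions]
We first show that for every $\cO$ and $I$, the free abelian group $\RH_{n-2}(X_n(I))$ has rank \eqref{eqn:rank}.
Consider flags whose successive quotients have dimensions $n_1,\ldots,n_t$. Each comes from a splitting $\cO^n=P_1 \oplus \cdots \oplus P_t$.
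Its $\GL_n(\cO)$-orbit is determined by the classes of the $\det P_i$, which are arbitrary subject to having trivial product.
Its stabilizer contains elements of every determinant in $\cO^\times$, so the orbits of $\GL_n(\cO)$ and $\SL_n(\cO)$ coincide.
There are $h^{t-1}$ of them.

In a suitable basis, the image in $\SL_n(\cO/I)$ of the $\SL_n(\cO)$-stabilizer consists of the block upper triangular matrices whose diagonal blocks
have determinants in the image of $\cO^\times$. Its index is $(h_I/h)^{t-1}f_I(n_1,\ldots,n_t)$. So $X_n(I)$ has $h_I^{t-1}f_I(n_1,\ldots,n_t)$ cells of
this type, each of dimension $t-2$. By Proposition \ref{prop:kernel}(ii), taking the reduced Euler characteristic gives \eqref{eqn:rank}.

Corollary \ref{main:twisted}(ii) now follows from Theorem \ref{main:level} and duality. In (i), the ideal $I$ exists by the congruence
subgroup property (\cite{BMS} for $n \geq 3$ and \cite{SerreCSP} for $n=2$). We have $(M \otimes \fD)_G=(M \otimes \fD_{\Gamma_n(I)})_G$,
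and $\lambda_I$ is $\GL_n(\cO)$-equivariant, so (i) follows from \eqref{eqn:duality} and Theorem \ref{main:level}.

For $I=\cO$, the sum \eqref{eqn:rank} is $(h-1)^{n-1}=N$, and we saw that $\GL_n(\cO)$ acts trivially on $X_n(\cO)$. If $\cO^\times$ is infinite,
Theorem \ref{main:level} therefore identifies $\St_n(K)_{\SL_n(\cO)}$ with the trivial $\GL_n(\cO)$-module $\Z^N$. If $K=\Q$, both are zero
by \cite[Theorem 4.1]{LS}. Hence $\fD_{\GL_n(\cO)}$ is a sum of $N$ copies of $(\Z_\chi^{\otimes(n-1)})_{\GL_n(\cO)}$, which is $\Z/2$ if
$\chi^{n-1}$ is nontrivial and $\Z$ otherwise. Finally, apply \eqref{eqn:duality}, noting that $2$ is invertible in $A$.
\end{proof}

\section{Reduction II: gluing copies of $\cO$}
\label{section:reductionii}

We now reduce Proposition \ref{prop:kernel} to two statements about a larger ring. Put $\Gamma=\Gamma_n(I)$. Shrinking $\fs$ only
strengthens the proposition. Through the end of \S \ref{section:subdivide}, we therefore assume that $\fs \subset I$ is a nonzero proper ideal
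divisible by every prime of norm at most $n^2$.

\subsection{Tuples of flags}

For $k \geq 1$, let
\[R=R_k=\{(a_1,\ldots,a_k) \in \cO \times \cdots \times \cO \mid a_1 \equiv \cdots \equiv a_k \bmod I\}.\]
The diagonal makes $R$ a finite $\cO$-algebra, so it is Noetherian of dimension $1$. For a prime $\fp \nmid I$ of $\cO$, the localization
$R_\fp$ is a product of $k$ copies of $\cO_\fp$. Localizing shows that an ideal of $R$ prime to $\fs R$ is invertible and has finite index.
For a projective $R$-module $Q$, let $Q^{(j)}$ be its base change along the $j$th projection $R \to \cO$. Then $Q \subset \prod_j Q^{(j)}$, and we
write $w^{(j)}$ for the coordinates of $w \in Q$.

Call $Q$ {\em extended} if $Q \cong P \otimes_\cO R$ for a projective $\cO$-module $P$. By Serre's theorem, this holds exactly when $\det Q$ lies
in the image of $\Pic(\cO) \to \Pic(R)$. So if two of $W$, $Q$, and $Q/W$ are extended, where $W$ is a summand, then so is the third.
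For an extended $Q$, let $\Tits(Q)$ be the complex of flags of proper nonzero extended summands.

\begin{lemma}
\label{lemma:tuples}
\begin{enumerate}
\item[(i)] Let $R^n=\Lambda_1 \oplus \cdots \oplus \Lambda_t$ with the $\Lambda_i$ nonzero and extended. There are a splitting
$\cO^n=P_1 \oplus \cdots \oplus P_t$ and an element $\gamma=(1,\gamma_2,\ldots,\gamma_k) \in \SL_n(R)$ with $\gamma_j \in \Gamma$
such that $\Lambda_i=\gamma(P_i \otimes R)$.
\item[(ii)] The map $W \mapsto (W^{(1)}_K,\ldots,W^{(k)}_K)$ identifies the simplices of $\Tits(R^n)$ with the $k$-tuples of simplices of $\Tits_n(K)$
that lie in a single $\Gamma$-orbit.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $P_i=\Lambda_i^{(1)}$. Since $\Lambda_i$ is extended, there is an isomorphism $P_i \otimes R \to \Lambda_i$ whose first coordinate is the identity.
Their sum is an element $\gamma \in \GL_n(R)$ with first coordinate $1$, so all its coordinates are congruent to $1$ modulo $I$. Precompose $\gamma$ with
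the automorphism that scales a rank-$1$ summand of $P_1 \otimes R$ by $(\det\gamma)^{-1}$. This proves (i).

By (i), a simplex of $\Tits(R^n)$ gives a tuple in one orbit. Conversely, $(F,\gamma_2F,\ldots,\gamma_kF)$ arises by applying
$(1,\gamma_2,\ldots,\gamma_k)$ to $(F \cap \cO^n) \otimes R$. Finally, a summand $W$ can be recovered as $R^n \cap \prod_j W_K^{(j)}$.
\end{proof}

\subsection{The reduction}

Let $Q$ be extended of rank $d \geq 1$. The module $Q/\fs Q$ is free over the finite ring $R/\fs R$. Suppose that a finite set $\sigma \subset Q$
maps injectively onto a subset $\overline{\sigma}$ of a basis of $Q/\fs Q$. Define
\[Q_\sigma=Q \cap (K \otimes_\cO R)\sigma.\]
This is a summand of rank $|\sigma|$, as we can check at each prime $\fp$ of $\cO$. If $\fp \mid \fs$, then $\sigma$ is part of a basis of $Q_\fp$ and
is a basis of $(Q_\sigma)_\fp$. If $\fp \nmid \fs$, then $(Q/Q_\sigma)_\fp$ is torsion-free over a product of discrete valuation rings.

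\begin{definition}
Such a set $\sigma$ is {\em admissible} if $Q_\tau$ is extended for all $\tau \subset \sigma$. An admissible set with $d$ elements is a {\em frame}.
An ordered frame has an apartment class in $\RH_{d-2}(\Tits(Q))$, given by \eqref{eqn:apartment} with the $Q_\tau$ in place of spans.
\end{definition}

\begin{proposition}
\label{prop:solomontits}
Let $Q$ be extended of rank $d \geq 1$. Then $\RH_q(\Tits(Q))=0$ for $q \neq d-2$, and $\RH_{d-2}(\Tits(Q))$ is generated by the apartment classes of frames.
\end{proposition}

\begin{proposition}
\label{prop:subdivide}
Let $\{v_1,\ldots,v_n\}$ be a frame of $R^n$. There is a finite sum
\[[v_1^{(j)},\ldots,v_n^{(j)}]=\sum_w \pm\, C(w_1^{(j)},\ldots,w_n^{(j)}) \qquad (1 \leq j \leq k),\]
with tuples $w$ and signs independent of $j$, that has the following property. For each $w$, there is a splitting $R^n=\Lambda_1 \oplus \cdots \oplus \Lambda_n$
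into extended modules of rank $1$ with $w_i \in \Lambda_i$, and the ideals $\fs R,c(w_1),\ldots,c(w_n)$ are pairwise coprime.
\end{proposition}

These are proved in \S \ref{section:solomontits} and \S \ref{section:subdivide}.

\begin{proof}[Proof of Proposition \ref{prop:kernel}, assuming Propositions \ref{prop:solomontits} and \ref{prop:subdivide}]
Part (i) is the case $k=1$ of the two propositions.

For a surjection of sets $Y \to X$, alternating sums of projections give an exact sequence
\[\cdots \to \Z[Y \times_X Y \times_X Y] \to \Z[Y \times_X Y] \to \Z[Y] \to \Z[X] \to 0.\]
Apply this to the simplices of $\Tits_n(K)$ and their $\Gamma$-orbits, in each dimension $q \geq -1$. By Lemma \ref{lemma:tuples}(ii), we get a resolution of the
augmented chain complex of $X_n(I)$ by those of the $\Tits(R_k^n)$ for $k \geq 1$. By Proposition \ref{prop:solomontits}, each of the latter has homology only in degree $n-2$.
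The spectral sequence of this resolution thus has a single nonzero row. It shows that $\RH_q(X_n(I))=0$ for $q<n-2$ and that
\[\RH_{n-2}(\Tits(R_2^n)) \longrightarrow \St_n(K) \longrightarrow \RH_{n-2}(X_n(I)) \longrightarrow 0\]
is exact, where the first map is the difference of the two projections. Since $X_n(I)$ has dimension $n-2$, this proves (ii).

By the two propositions for $k=2$, the image of the first map lies in the span of the elements $C(w^{(1)})-C(w^{(2)})$, with $w$ as in
Proposition \ref{prop:subdivide}. Lemma \ref{lemma:tuples}(i) gives a line decomposition $\cO^n=\bigoplus L_i$ and $\gamma=(1,\gamma_2)$ with
$\gamma^{-1}w_i=(x_i,x_i') \in L_i \otimes R_2$. The markings $x$ and $x'$ are $\fs$-good and congruent modulo $I$, and
\[C(w^{(1)})-C(w^{(2)})=C(x)-\gamma_2C(x').\]
So $\ker(\lambda_I)$ lies in the span of the elements in (iii).

Conversely, let $x$ and $x'$ be as in (iii), and put $w_i=(x_i,x_i') \in L_i \otimes R_2$. We claim that the partial sums of the $w_i$ form a frame of $R_2^n$, which will show
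that $C(x)-C(x')$ is in the image of the first map. They reduce to a basis modulo $\fs$. A set $\tau$ of partial sums has the same span as a set of sums
$w_a+\cdots+w_b$ over disjoint intervals. Such a sum is unimodular if $a<b$, because both its coordinates are and $\cO \times \cO$ is integral over $R_2$.
So $(R_2^n)_\tau$ is a direct sum of free modules and modules $L_a \otimes R_2$, and is therefore extended.
\end{proof}

\section{A Solomon--Tits theorem for the glued ring}
\label{section:solomontits}

This section proves Proposition \ref{prop:solomontits}.

\subsection{General position}

We use two elementary facts. A vector space over a field with more than $t$ elements is not a union of $t$ proper subspaces.
Also, a coset of a finite-index submodule of a projective $\cO$-module $M$ is not contained in a finite union of proper subspaces of $M_K$.

\begin{lemma}
\label{lemma:avoid}
Let $M$ be a projective $\cO$-module and $\cW$ a finite set of summands of corank at least $2$. Let $\fn$ be a nonzero ideal divisible by every prime
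of norm at most $|\cW|$. Every coset of $\fn M$ contains a vector $w$ such that all primes dividing any $c_W(w)$ with $W \in \cW$ divide $\fn$.
\end{lemma}
\begin{proof}
Choose $w_0$ in the coset and outside every $W$. Let $\Sigma$ be the finite set of primes $\fq \nmid \fn$ dividing some $c_W(w_0)$.
By the Chinese remainder theorem and the two facts above, there is a $z \in \fn M$ with $z \notin W+\fq M$ and $z \notin W_K+Kw_0$ for all
$W \in \cW$ and $\fq \in \Sigma$.

For $\fq \nmid \fn$, the images of $w_0$ and $z$ in $M/(W+\fq M)$ are not both zero. So $w_0+tz \in W+\fq M$ for at most one residue class $t \in \cO/\fq$.
For all but finitely many $\fq$ these images are linearly independent, and there is no such class. Since $|\cO/\fq|>|\cW|$, we can choose
$t \in \cO$ avoiding all these classes. Take $w=w_0+tz$.
\end{proof}

When $\cW$ is large, small primes can prevent a vector from being unimodular modulo every $W$. We correct for them using auxiliary primes.

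\begin{lemma}
\label{lemma:generic}
Let $Q$ be a projective $R$-module and $\cW$ a finite set of summands of corank at least $2$. Let $\fm \subset \fs R$ be an ideal of finite index,
and let $w_0 \in Q$ satisfy $c_W(w_0)+\fm=R$ for all $W \in \cW$.
\begin{enumerate}
\item[(i)] There is a $w \in w_0+\fm Q$ such that each $c_W(w)$ is principal.
\item[(ii)] If $|\cW| \leq n^2$, there is a $w \in w_0+\fm Q$ such that each $c_W(w)$ equals $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\fn_j$ be $I$ times the $j$th projection of $\fm$. It suffices to find, for each $j$, a vector $w^{(j)} \in w_0^{(j)}+\fn_jQ^{(j)}$ whose content modulo each
$W^{(j)}$ is generated by some $t_W^{(j)} \in 1+I$, with $t_W^{(j)}=1$ in case (ii). Indeed, $R$ contains $I \times \cdots \times I$, so $\fm$ contains $\prod_j \fn_j$
and $w=(w^{(j)})$ lies in $w_0+\fm Q$. The element $t_W=(t_W^{(j)})$ lies in $R$. At primes $\fp \mid I$, both $c_W(w)$ and $t_WR$ localize to the unit ideal.
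At the other primes they agree because $R_\fp$ is a product of copies of $\cO_\fp$.

Fix $j$ and drop it from the notation, writing $M=Q^{(j)}$ and $\fn=\fn_j$. The $c_W(w_0)$ are prime to $\fn$, so (ii) follows from Lemma \ref{lemma:avoid}.

For (i), move $w_0$ within its coset so that it lies in no $W$. Let $\Sigma$ be a finite set of primes that contains
\begin{itemize}
\item the primes dividing $\fn$ and the primes of norm at most $|\cW|$, and
\item the primes $\fq$ such that $W' \subset W+\fq M$ for some $W,W' \in \cW$ with $W' \not\subset W$.
\end{itemize}
Let $\fc_W$ be the part of $c_W(w_0)$ supported on $\Sigma$. It is prime to $I$. Every ray class modulo $I$ contains integral ideals prime to any given nonzero ideal.
By induction on the rank of $W$, we can thus choose pairwise coprime nonzero ideals $\fb_W$, prime to $\Sigma$, such that each ideal
\begin{equation}
\label{eqn:content}
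\fc_W\prod_{W' \in \cW,\ W' \subset W}\fb_{W'}
\end{equation}
has a generator in $1+I$. Here the product includes $W'=W$.

Suppose that $a=\ord_\fq(\fb_{W'})>0$. Since $\fq \notin \Sigma$, there is a $y \in W'$ outside $W+\fq M$ for all $W \not\supset W'$, and a
$z \in M$ outside $W+\fq M$ for all $W$. Pick $\varpi \in \fq \setminus \fq^2$ and put $w_\fq=y+\varpi^az$. Then $\ord_\fq c_W(w_\fq)$ is $a$ if $W \supset W'$ and
$0$ otherwise. By the Chinese remainder theorem and Lemma \ref{lemma:avoid}, there is a $w$ that is as close as we like to $w_0$ at $\Sigma$ and to $w_\fq$ at each such $\fq$,
and such that no other prime divides any $c_W(w)$. Then $w \in w_0+\fn M$, and $c_W(w)$ is \eqref{eqn:content}.
\end{proof}

\subsection{The complex of admissible sets}

Let $Z(Q)$ be the simplicial complex of admissible subsets of $Q$.

\begin{lemma}
\label{lemma:admissible}
If $Q$ is extended of rank $d \geq 1$, then $\RH_q(Z(Q))=0$ for $q \neq d-1$.
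\end{lemma}
\begin{proof}
Let $B$ be the finite complex whose simplices are the subsets of bases of $Q/\fs Q$. Finite rings satisfy Bass's condition $\mathrm{SR}_2$, so $B$ is
Cohen--Macaulay of dimension $d-1$ by van der Kallen \cite{vdK}; see \cite[Theorem 3.8]{ScalamandreST} for this formulation. In particular, the link of a simplex with
$a \geq 0$ vertices has reduced homology only in degree $d-1-a$.

Let $Z'$ be a finite subcomplex of $Z(Q)$. We choose a lift $\tilde b \in Q$ of each vertex $b$ of $B$ in turn. Call a vector {\em old} if it is a vertex of $Z'$ or
a lift that was already chosen. We require that $\tilde b$ is not old, and that $\sigma \cup \{\tilde b\}$ is admissible for each admissible set $\sigma$ of old vectors,
possibly empty, with $b \in \lk_B(\overline{\sigma})$.

To arrange this, apply Lemma \ref{lemma:generic}(i) to any lift of $b$, with $\fm=\fs R$ and with $\cW$ the set of $Q_\sigma$ for such $\sigma$ with $|\sigma| \leq d-2$.
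The image of the resulting $w$ in $Q/Q_\sigma$ is a non-zero-divisor times a unimodular vector. So $Q_{\sigma \cup \{w\}}/Q_\sigma$ is free, and
$Q_{\sigma \cup \{w\}}$ is extended. If $|\sigma|=d-1$, then $Q_{\sigma \cup \{w\}}=Q$ is also extended. Multiplying $w$ by an element of $1+\fs$ changes none of these
summands, and we use this to make $\tilde b$ differ from the old vectors.

Let $Z''$ consist of the sets $\sigma \sqcup \tilde\tau$ with $\sigma \in Z'$ and $\tau \in \lk_B(\overline{\sigma})$, where either may be empty. Adding the vertices of $\tilde\tau$
in the order they were chosen shows that these sets are admissible. So $Z' \subset Z'' \subset Z(Q)$. Filter the augmented chain complex of $Z''$ by $|\sigma|$.
The associated graded complex is the sum over $\sigma$ of the augmented chain complexes of the $\lk_B(\overline{\sigma})$, shifted up by $|\sigma|$. Each has homology
only in degree $d-1$, so the same holds for $Z''$. Every cycle of $Z(Q)$ lies in some $Z'$, so the lemma follows.
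\end{proof}

\subsection{The proof of Proposition \ref{prop:solomontits}}

\begin{proof}[Proof of Proposition \ref{prop:solomontits}]
We use induction on $d$. If $d=1$, then $\Tits(Q)$ is empty and the statement is clear. Let $d \geq 2$, and let $\cA$ be the poset of simplices of the $(d-2)$-skeleton of $Z(Q)$.
Regard $\Tits(Q)$ as a poset of summands, and order $\cA \sqcup \Tits(Q)$ by declaring $\sigma<W$ when $\sigma \subset W$. This poset deformation retracts
to $\Tits(Q)$ via $\sigma \mapsto Q_\sigma$.

Build it from $\cA$ by adding the summands $W$ in order of decreasing rank. A subset of $W$ is admissible in $W$ if and only if it is admissible in $Q$.
So adding a summand $W$ of rank $a$ cones off a copy of the join $Z(W) * \Tits(Q/W)$. By Lemma \ref{lemma:admissible} and induction, this join has reduced homology only in its top degree
\[(a-1)+(d-a-2)+1=d-2.\]
Hence $\RH_q(\cA) \to \RH_q(\Tits(Q))$ is onto for $q \leq d-2$. By Lemma \ref{lemma:admissible}, the source vanishes for $q<d-2$, and for $q=d-2$ it is generated by the
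boundaries of frames. These map to apartment classes, up to sign.
\end{proof}

\section{Subdividing an apartment}
\label{section:subdivide}

To prove Proposition \ref{prop:subdivide}, we subdivide a frame barycentrically. Each barycenter is chosen to satisfy a congruence with the previous one.

\begin{proof}[Proof of Proposition \ref{prop:subdivide}]
Let $Q=R^n$ and $\sigma_n=\{v_1,\ldots,v_n\}$. Consider chains $\sigma_n \supset \sigma_{n-1} \supset \cdots \supset \sigma_d$ with $|\sigma_i|=i$, and write $Q_i=Q_{\sigma_i}$.

\begin{claim}
We can assign a vector $u_d \in Q_d$ to each such chain with $d \geq 1$ so that the following hold. Here, for $i>d$, the vector $u_i$ is the one assigned to
$\sigma_n \supset \cdots \supset \sigma_i$, and $\fa_i$ is its content in $Q_i/Q_{i-1}$.
\begin{enumerate}
\item[(a)] If $\tau \subset \sigma_d$ and $|\tau|=d-2$, then $u_d$ is unimodular in $Q_d/Q_\tau$.
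\item[(b)] If $\tau \subset \sigma_d$ and $|\tau|=d-1$, then the content of $u_d$ in $Q_d/Q_\tau$ is prime to $\fm=\fs\fa_{d+1}\cdots\fa_nR$.
\item[(c)] If $d<n$, then $u_{d+1}-u_d \in \fa_{d+1}Q_{d+1}$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of claim]
We use descending induction on $d$. By (b) for larger indices, the ideals $\fs R,\fa_{d+1},\ldots,\fa_n$ are pairwise coprime.
By the Chinese remainder theorem, there is a $w_0 \in Q_d$ with these properties:
\begin{itemize}
\item It is congruent to the sum of the elements of $\sigma_d$ modulo $\fs Q_d$.
\item If $d<n$, it is congruent to $u_{d+1}$ modulo $\fa_{d+1}Q_{d+1}$. This is possible since $u_{d+1} \in Q_d+\fa_{d+1}Q_{d+1}$ by the definition of $\fa_{d+1}$.
\item Modulo each maximal ideal containing $\fa_{d+2}\cdots\fa_n$, it avoids the $d$ hyperplanes $Q_\tau$ with $|\tau|=d-1$. This is possible since the residue field has
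more than $n^2$ elements.
\end{itemize}
Then $w_0$ satisfies (b). This needs checking only at a maximal ideal $\fq \supset \fa_{d+1}$. There, $w_0 \in Q_\tau+\fq Q_d$ would give $u_{d+1} \in Q_\tau+\fq Q_{d+1}$,
contrary to (a) for $u_{d+1}$. It follows that the content of $w_0$ in $Q_d/Q_\tau$ is also prime to $\fm$ when $|\tau|=d-2$. There are at most $n^2$ such $\tau$,
so Lemma \ref{lemma:generic}(ii) gives a $u_d \in w_0+\fm Q_d$ satisfying (a). It inherits (b) and (c) from $w_0$.
\end{proof}

In each coordinate, \eqref{eqn:relation} expresses the apartment of $\sigma_d$ as a signed sum of the apartments of the sets $\sigma_{d-1} \cup \{u_d\}$. Applying this for
$d=n,\ldots,1$ gives
\[[v_1^{(j)},\ldots,v_n^{(j)}]=\sum \pm\,[u_1^{(j)},\ldots,u_n^{(j)}].\]
The sum is over the $n!$ complete chains, and the signs do not depend on $j$.

Fix a complete chain. Put $Q_0=0$, $u_0=0$, and $w_d=u_d-u_{d-1}$, so the corresponding term is $C(w_1^{(j)},\ldots,w_n^{(j)})$. By (b), the ideals $\fs R,\fa_1,\ldots,\fa_n$ are
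pairwise coprime, so the $\fa_d$ are invertible. We have $w_d \in \fa_dQ_d$, by (c) if $d>1$ and by definition if $d=1$. Hence $\Lambda_d=\fa_d^{-1}w_d$ lies in $Q_d$.
The image of $w_d$ in the rank-$1$ module $Q_d/Q_{d-1}$ has content $\fa_d$, so $\Lambda_d$ maps isomorphically onto $Q_d/Q_{d-1}$. Thus
$Q=\Lambda_1 \oplus \cdots \oplus \Lambda_n$, each $\Lambda_d$ is extended, and $c(w_d)=\fa_d$.
\end{proof}

\section{Comparing chain apartments}
\label{section:compare}

This section proves Proposition \ref{prop:compare}. We assume throughout it that $\cO^\times$ is infinite.

\subsection{Rank two}

Write $e_{12}(b)$ and $e_{21}(c)$ for the elementary $2 \times 2$ matrices. The assumption on units enters only through the following theorem of Vaserstein,
whose proof was corrected by Liehl.

\begin{theorem}[\cite{Vaserstein,Liehl}]
\label{theorem:vaserstein}
Let $J$ be a nonzero ideal. The subgroup generated by $e_{12}(\cO)$ and $e_{21}(J)$ has index $\eps(J)$ in the group of all
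$\left(\begin{smallmatrix} a&b\\c&d\end{smallmatrix}\right) \in \SL_2(\cO)$ with $a-1,c,d-1 \in J$.
\end{theorem}

We need a version for modules that are not free.

\begin{lemma}
\label{lemma:index}
Let $Q=L \oplus L'$ be a line decomposition of an $\cO$-module and let $J$ be a nonzero ideal. Let $G \subset \SL(Q)$ be the subgroup fixing the image of $L$ in $Q/JQ$ pointwise.
Let $E \subset G$ be generated by $U=1+\Hom(L',L)$ and $U'=1+J\Hom(L,L')$. Then $[G:E]$ divides $\eps(J)$.
\end{lemma}
\begin{proof}
After tensoring with an invertible module, we can take $L=\cO$ and $L'=\fc$, an integral ideal prime to $m$. Then $G$ consists of the matrices of determinant $1$
with $a,d \in 1+J$, $b \in \fc^{-1}$, and $c \in J\fc$. Let $E_0 \subset G_0$ be the two groups in Theorem \ref{theorem:vaserstein} for the ideal $J\fc$.
We have $E_0 \subset E$ and $\SL(Q,J\fc) \subset G_0 \subset G$. It suffices to show that $E$ and $G$ have the same image in $\SL(Q/J\fc Q)$. For then $G=EG_0$, so
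$[G:E]=[G_0:G_0 \cap E]$ divides $\eps(J\fc)=\eps(J)$.

By the Chinese remainder theorem, we can work over one local factor $A$ of $\cO/J\fc$. We must show that a matrix in $\SL_2(A)$ with $a-1,c \in JA$ is a product of elements of
$e_{12}(A)$ and $e_{21}(JA)$. This is standard if $JA=A$. Otherwise $a$ is a unit, and clearing $b$ and $c$ reduces the matrix to $\operatorname{diag}(a,a^{-1})$.
The product $e_{12}(1)e_{21}(a-1)$ also has upper left entry $a$, so it reduces to the same diagonal matrix.
\end{proof}

\begin{lemma}
\label{lemma:ranktwo}
Let $Q$ be a projective $\cO$-module of rank $2$, let $v \in Q$ be unimodular, and let $J \subset I$ be nonzero ideals. Put
\[\Delta=\{g \in \SL(Q,I) \mid gv-v \in JQ\}.\]
For $g \in \Delta$ and $0 \neq y \in Q$, the class $\eps(J)[gy,y]$ vanishes in $\St(Q_K)_\Delta$.
\end{lemma}
\begin{proof}
Since $[gy,y]-[gz,z]=(g-1)[y,z]$, the image $\phi(g)$ of $[gy,y]$ in the coinvariants does not depend on $y$. It follows that $\phi$ is a homomorphism, and that it kills
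the subgroup $\Delta_0$ generated by the elements of $\Delta$ that preserve a line.

Write $Q=\cO v \oplus L'$ and use the notation of Lemma \ref{lemma:index}. Then $G=\Delta U$, and both $\Delta$ and $\Delta_0$ are normal in $G$. Since $\Delta_0$ contains
$U'$ and $\Delta \cap U$, the group $\Delta_0U$ contains $E$ and meets $\Delta$ in $\Delta_0$. So $[\Delta:\Delta_0]=[G:\Delta_0U]$ divides $\eps(J)$.
\end{proof}

\subsection{Changing the first vector}

\begin{lemma}
\label{lemma:first}
Let $x$ and $x'$ be $mI$-good markings of $P=L_1 \oplus \cdots \oplus L_d$ that are congruent modulo $I$ and differ only in their first entry.
\begin{enumerate}
\item[(i)] The class $\eps(I)(C(x')-C(x))$ vanishes in $\St(P_K)_{\SL(P,I)}$.
\item[(ii)] If $I=\cO$, then $C(x')$ lies in the $\Z[\SL(P)]$-submodule generated by $C(x)$ and the product $C(x_1)C(x_2,\ldots,x_d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
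If $d=1$, then $C(x)=C(x')$, so assume that $d \geq 2$. Put $\fa_i=c(x_i)$, with $\fa_3=\cO$ if $d=2$. Put $J=I\fa_3$, so $\eps(J)=\eps(I)$. Let
$v_i=x_1+\cdots+x_i$ and $Q=L_1 \oplus L_2$. The vectors $v=x_1+x_2$ and $v'=x_1'+x_2$ are unimodular in $Q$ and congruent modulo $I$.
Define $\Delta$ as in Lemma \ref{lemma:ranktwo}.

There is a $\gamma \in \SL(Q,I)$ with $\gamma v'=v$. Indeed, the complements of $\cO v$ and $\cO v'$ are both isomorphic to $\det Q$, so some $\gamma_0 \in \SL(Q)$ takes $v'$ to $v$.
Modulo $I$ it fixes $v$. Writing $Q=\cO v \oplus L'$, it is thus congruent to some $u \in 1+\Hom(L',\cO v)$, and we take $\gamma=u^{-1}\gamma_0$.

Since $I\fa_2+J=I$, there is a $\beta \in I\Hom(L_2,L_1)$ with $\beta x_2 \equiv x_1'-x_1$ modulo $JL_1$. Then $(1+\beta)v \equiv v'$ modulo $JQ$, so $g=\gamma(1+\beta)$ lies in $\Delta$.
Moreover, $gx_1$ and $\gamma x_1'$ span the same line. Extending $\gamma$ by the identity on $L_3,\ldots,L_d$, we get $\gamma C(x')=[gx_1,v,v_3,\ldots,v_d]$. Therefore
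\begin{equation}
\label{eqn:difference}
\gamma C(x')-C(x)=[gx_1,x_1]\cdot[v_3,\ldots,v_d].
\end{equation}

For $\delta \in \Delta$, let $\hat\delta$ be the automorphism of $P_K$ that is $\delta$ on $Q_K$ and fixes $v_3,\ldots,v_d$. It takes $x_3$ to $x_3+(v-\delta v)$ and fixes $x_4,\ldots,x_d$.
As $L_3=\fa_3^{-1}x_3$ and $v-\delta v \in I\fa_3Q$, we have $\hat\delta \in \SL(P,I)$. Multiplication by $[v_3,\ldots,v_d]$ is equivariant for $\delta \mapsto \hat\delta$.
So (i) follows from \eqref{eqn:difference} and Lemma \ref{lemma:ranktwo}.

Now let $I=\cO$, so that $J=\fa_3$ and $\eps(J)=1$. Choose $\beta' \in \Hom(L_2,L_1)$ with $\beta'x_2 \equiv x_1$ modulo $JL_1$. Put $L=(1+\beta')L_2$ and $y=(1+\beta')x_2$.
Then $Q=L \oplus L_1$, the vector $y$ generates $L/JL$, and $y \equiv v$ modulo $JQ$. So $\Delta$ is the group $G$ of Lemma \ref{lemma:index} for this decomposition, and it is
generated by elements fixing $x_1$ or $y$. The crossed homomorphism $\delta \mapsto [\delta x_1,x_1]$ sends these generators to $0$ or to $(\delta-1)[x_1,y]$. Hence it takes values in
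$\Z[\Delta]\cdot[x_1,y]$.

The right side of \eqref{eqn:difference} therefore lies in $\Z[\SL(P)]\cdot[x_1,y,v_3,\ldots,v_d]$. This last apartment is the image of $C(x_1)C(x_2,\ldots,x_d)$ under the
unipotent map that takes $x_2$ to $y$, takes $x_3$ to $x_3+v-y$ if $d \geq 3$, and fixes the other $x_i$. That map lies in $\SL(P)$, since it is $1+\beta'$ on $L_2$ and $v-y \in \fa_3Q$.
This proves (ii).
\end{proof}

\subsection{Shuffles}

Let $x_1,\ldots,x_n$ be a basis of $K^n$. For a word $\alpha$ in distinct letters from $\{1,\ldots,n\}$, let $x_\alpha$ be the corresponding sequence of vectors.
For the empty word, put $C(x_\alpha)=1$.

\begin{lemma}
\label{lemma:shuffle}
\begin{enumerate}
\item[(i)] For disjoint words $\alpha$ and $\beta$, we have $C(x_\alpha)C(x_\beta)=\sum_\omega \pm C(x_\omega)$, where $\omega$ runs over the shuffles of $\alpha$ and $\beta$.
\item[(ii)] Fix a letter $i$. For each word $\omega$ of length $n$, the class $C(x_\omega)$ is an integer combination of products $C(x_\alpha)C(x_{i\beta})$, where $\alpha i\beta$ runs over
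the words of length $n$.
\end{enumerate}
The signs and coefficients do not depend on $x$.
\end{lemma}
\begin{proof}
For (i), we can assume that both words are nonempty. Let $a$ and $b$ be the sums of the entries of $x_\alpha$ and $x_\beta$, and let $\alpha^-$ and $\beta^-$ be the words with their last
letters deleted. The identity $[a,b]=[a,a+b]-[b,a+b]$ gives
\[C(x_\alpha)C(x_\beta)=C(x_\alpha)C(x_{\beta^-})\,[a+b]+(-1)^{|\beta|}\,C(x_{\alpha^-})C(x_\beta)\,[a+b].\]
By induction on length, the two terms account for the shuffles ending in the last letter of $\beta$ and of $\alpha$, respectively.

For (ii), write $\omega=\alpha i\beta$. In every shuffle of $\alpha$ and $i\beta$ other than $\omega$, the letter $i$ occurs earlier than it does in $\omega$.
So (ii) follows from (i) by induction on the position of $i$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:compare}}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
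We treat both parts together, taking $I=\cO$ for (ii). Each $x_i$ generates $L_i/IL_i$. By the Chinese remainder theorem, there is thus an $mI$-good marking $x''$, congruent to $x$
modulo $I$, whose contents are prime to all those of $x$ and $x'$. Passing from $x$ to $x''$ to $x'$ one entry at a time involves only $mI$-good markings.
So we can assume that $x$ and $x'$ differ only in the $i$th entry.

By Lemma \ref{lemma:shuffle}(ii), the difference $C(x')-C(x)$ is an integer combination of terms
\[C(x_\alpha)\big(C(x'_{i\beta})-C(x_{i\beta})\big).\]
Let $P$ be the sum of the $L_j$ with $j$ a letter of $i\beta$. Extend automorphisms of $P$ by the identity on the other $L_j$. This embeds $\SL(P,I)$ in $\Gamma_n(I)$ and
makes multiplication by $C(x_\alpha)$ equivariant. So (i) follows from Lemma \ref{lemma:first}(i).

For (ii), Lemma \ref{lemma:first}(ii) puts $C(x_\alpha)C(x'_{i\beta})$ in the submodule generated by $C(x_\alpha)C(x_{i\beta})$ and $C(x_\alpha)C(x_i)C(x_\beta)$.
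Both lie in $M(x)$ by Lemma \ref{lemma:shuffle}(i). Lemma \ref{lemma:shuffle}(ii) now gives $M(x') \subset M(x)$, and the reverse inclusion holds by symmetry.
\end{proof}

\section{Torsion over totally imaginary fields}
\label{section:torsion}

We finish by detecting elements of $\ker(\lambda_I)$ with the Mennicke symbol.

\begin{proof}[Proof of Theorem \ref{main:torsion}]
Let $I_0=m^2\cO$, so that $\SK_1(\cO,I_0) \cong \Z/m$. Write $\GL_2(\cO,I)$ for the level-$I$ subgroup of $\GL_2(\cO)$. Since $\SK_1(\cO,I_0)$ is a direct factor of $K_1(\cO,I_0)$,
we have a homomorphism
\[\kappa\colon \GL_2(\cO,I_0) \longrightarrow K_1(\cO,I_0) \longrightarrow \Z/m.\]
For nonzero $I \subset I_0$, both maps $\Gamma_2(I) \to \SK_1(\cO,I) \to \SK_1(\cO,I_0)$ are onto \cite{BMS}. Hence $\kappa(\Gamma_2(I))=\Z/m$.

Chevalley \cite{Chevalley} proved that every finite-index subgroup of $\cO^\times$ contains a congruence subgroup. So there is a nonzero ideal $I_1 \subset mI_0$ such that every unit
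in $1+I_1$ is the $m$th power of a unit in $1+I_0$. Let $0 \neq I \subset I_1$. If $\cO^2=L \oplus L'$, the stabilizer of $L$ in $\GL_2(\cO,I)$ is generated by $1+I\Hom(L',L)$
and by scalings of $L$ and $L'$ by units in $1+I$. These are $m$th powers in $\GL_2(\cO,I_0)$, so $\kappa$ kills them. There is therefore a function $f$ from lines in $K^2$ to $\Z/m$ with
\[f(g\ell)=f(\ell)+\kappa(g) \qquad (g \in \GL_2(\cO,I)).\]

Put $\Gamma=\Gamma_n(I)$. Let $F_0$ be the standard flag $K^2 \subset \cdots \subset K^{n-1}$, which is empty if $n=2$. For $F \in \Gamma F_0$, choose $\gamma_F \in \Gamma$ with
$\gamma_FF_0=F$, taking $\gamma_{F_0}=1$. Write a complete flag as $(\ell,F)$, where $\ell$ is its line. Define $\Phi(\ell,F)=f(\gamma_F^{-1}\ell)$ if $F \in \Gamma F_0$, and
$\Phi(\ell,F)=0$ otherwise. For $\gamma \in \Gamma$ and $F \in \Gamma F_0$, the difference
\[\Phi(\gamma\ell,\gamma F)-\Phi(\ell,F)=\kappa\big((\gamma_{\gamma F}^{-1}\gamma\gamma_F)|_{K^2}\big)\]
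does not depend on $\ell$. In a cycle, the coefficients of the complete flags with a given $F$ sum to zero. So $\Phi$ induces a homomorphism $\St_n(K)_\Gamma \to \Z/m$.

Let $e_1,\ldots,e_n$ be the standard basis. For $g \in \Gamma_2(I)$ with $\kappa(g) \neq 0$, the vectors $ge_1$ and $e_1$ span $K^2$. Consider $z=[ge_1,e_1,e_3,\ldots,e_n]$.
Interchanging $ge_1$ and $e_1$ pairs the flags in $z$ with opposite signs. The element $g \oplus 1 \in \Gamma$ takes each flag in which $e_1$ appears before $ge_1$ to its partner.
Thus $\lambda_I(z)=0$.

On the other hand, a flag in $\Gamma F_0$ has the same reduction modulo $I$ as $F_0$, so its $j$-dimensional term contains no $e_i$ with $i>j$.
The only flags in $z$ that contribute to $\Phi$ are therefore the two with $F=F_0$, and
\[\Phi(z)=f(\langle ge_1\rangle)-f(\langle e_1\rangle)=\kappa(g).\]
Hence $\Phi$ maps $\ker(\lambda_I)$ onto $\Z/m$.
\end{proof}

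\end{document}
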